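\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\LM}{\textsc{Learn-Median}\xspace}
\newcommand{\UM}{\textsc{Learn-Unit-Median}\xspace}

\title{Optimal Regret for Learning-Augmented $k$-median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hebbar, Ge, Kumar and Panigrahi introduced a model in which an algorithm must solve each of $T$
instances of $k$-median before seeing it, and is compared with the best fixed solution in hindsight.
On an unknown metric of aspect ratio $\Delta$, they obtained competitive ratio $O(1)$ with regret
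$\tilde O(k^3\Delta\sqrt T)$ using randomization, and competitive ratio $O(k)$ with regret
$\tilde O(k^4\Delta\sqrt T)$ deterministically. We reduce both regret bounds to $O(k^2\Delta)$, with
the same asymptotic ratios and in polynomial time. The new bound has no dependence on $T$ and no
logarithmic factors, and we show that it is optimal. We also determine the best competitive ratio
when computation is unrestricted: $4+\eps$ is achievable, and no constant below $4$ is achievable
for all $k$.
\end{abstract}

\section{Introduction}

Learning-augmented algorithms use past inputs to prepare for future ones. Hebbar, Ge, Kumar and
Panigrahi~\cite{HGKP} proposed to measure this ability as one does in online learning. Instances of
$k$-median arrive one at a time. The algorithm commits to $k$ centers before each arrival, and its
loss is the approximation ratio of those centers on the instance that arrives. They showed that the
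total loss can be kept within a constant factor of that of the best fixed solution, up to an additive
term called the regret.

The regret measures how much the algorithm loses while it is still learning. It was left between
$\Omega(k\Delta)$ and $\tilde O(k^3\Delta\sqrt T)$. For comparison, one instance can cause a loss of
at most $(k+1)\Delta$, and there are only $k$ centers to be learned. This suggests the following
question:
\begin{quote}
\emph{Can an algorithm learn a competitive $k$-median solution at the price of only a constant
number of bad rounds per center?}
\end{quote}
We show that it can. There are two obstacles. The first is \emph{geometric}: the input may approach
an optimal center through many distance scales, and we cannot afford to relearn that center at each
scale. The second is \emph{computational}: the usual route to regret independent of $T$ keeps a
weight for each of exponentially many solutions, while the usual analysis of mirror descent on the
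fractional relaxation gives a $\sqrt T$ term.

\subsection{Our Contributions}

\textbf{Problem Model and Definition.}
We study the \LM problem of~\cite{HGKP}. There is an $n$-point metric space $(V,d)$ whose smallest
nonzero distance is $1$ and whose diameter is $\Delta$. The input is a sequence
$V_0,\dots,V_T\subseteq V$, fixed in advance, with $|V_t|\ge k+1$. Before round $t\ge1$, the
algorithm knows only $V_0,\dots,V_{t-1}$ and the distances among their points, and it outputs a set
$Y_t$ of $k$ of these points. (We allow fewer, since padding never increases the cost.) Let
$D(Y,x):=\min_{y\in Y}d(x,y)$ and
\[
\Cost_t(Y):=\sum_{x\in V_t}D(Y,x),\qquad
\OPT_t:=\min_{Y\subseteq V,\,|Y|=k}\Cost_t(Y),\qquad
\rho(Y,V_t):=\frac{\Cost_t(Y)}{\OPT_t}.
\]
Let $Y^*$ be a $k$-subset of $V$ minimizing $\sum_{t=1}^T\rho(Y^*,V_t)$. An algorithm has
\emph{competitive ratio} $\alpha$ and \emph{regret} $\beta$ if
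$\sum_t\E[\rho(Y_t,V_t)]\le\alpha\sum_t\rho(Y^*,V_t)+\beta$ on every input. Throughout, $\alpha$ may
depend on $k$, but not on $n$, $\Delta$ or $T$.

\medskip\noindent\textbf{Our Results.}
Our main result improves both algorithmic theorems of~\cite{HGKP}.

\begin{theorem}\label{thm:main}
There is a polynomial-time randomized algorithm for \LM with
\[
\sum_{t=1}^T\E[\rho(Y_t,V_t)]\le O(1)\cdot\sum_{t=1}^T\rho(Y^*,V_t)+O(k^2\Delta),
\]
and a polynomial-time deterministic algorithm with
\[
\sum_{t=1}^T\rho(Y_t,V_t)\le O(k)\cdot\sum_{t=1}^T\rho(Y^*,V_t)+O(k^2\Delta).
\]
Neither algorithm needs to know $n$, $\Delta$ or $T$.
\end{theorem}

The regret bounds in~\cite{HGKP} are $O(k^3\Delta\sqrt T\log T\log(Tk))$ and
$O(k^4\Delta\sqrt T\log T\log(Tk))$, respectively. Since $\rho\ge1$, their dependence on $T$ can be
absorbed into the multiplicative term, but doing so leaves regret $\tilde O(k^6\Delta^2)$ and
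$\tilde O(k^7\Delta^2)$.

All four terms in Theorem~\ref{thm:main} are optimal up to constants. Deterministic algorithms with
sublinear regret have ratio $\Omega(k)$~\cite{HGKP}. A small change to another construction
of~\cite{HGKP} raises their regret lower bound from $\Omega(k\Delta)$ to $\Omega(k^2\Delta)$
(Theorem~\ref{thm:lb-regret}).

Next, we ask for the best constant in the competitive ratio. In~\cite{HGKP}, the upper bound is an
unspecified constant and the lower bound is $2$.

\begin{theorem}\label{thm:four}
For every $\eps\in(0,1]$, there is a randomized algorithm for \LM, not running in polynomial time,
with competitive ratio $4+\eps$ and regret $O(\eps^{-2}k^2\Delta\log^2(2k\Delta/\eps))$.
\end{theorem}

Conversely, every algorithm with sublinear regret has ratio at least $4-O(1/\sqrt k)$
(Theorem~\ref{thm:lb-ratio}).

\medskip\noindent\textbf{Our Techniques.}
The algorithms of Theorem~\ref{thm:main} have three steps, and differ only in the third.
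\begin{itemize}
\item[-] We rescale the input so that each round has total weight at most $1$ and all revealed
distances are at most $1$. The goal becomes regret $O(k)$. Let $\opt$ be the cost of the benchmark
after rescaling.
\item[-] We summarize the input by $O(k+\opt)$ \emph{anchors}. An anchor carries a representative
that follows recent input in a small ball around it. Thus, one anchor can serve a well-separated
optimal center at all smaller scales. Further anchors are needed only where optimal centers become
distinguishable from one another, which happens $O(k)$ times over all scales, or where the benchmark
itself pays.
\item[-] We select $k$ anchors in each round. We do not maintain a fractional solution. Instead, we
maintain a \emph{budget} for the connection cost of each anchor. Budgets fall where input arrives,
and rise when we find disjoint balls that obstruct meeting them. The regret of this step is constant
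per anchor, even for the deterministic algorithm.
\end{itemize}

\subsection{Related Work}

The closest work is~\cite{HGKP}, and we know of no later improvement to its bounds. Earlier,
Fotakis, Piliouras and Skoulakis~\cite{FPS} combined fractional online learning with rounding for
clustering in a known metric. Their additive term grows with $n$ and $T$. A different line of work
charges for moving the centers and compares with a moving benchmark. Bubeck, Rabani and
Sellke~\cite{BRS} and Coester, Huang and Mitzenmacher~\cite{CHM} reduce such problems to $k$-server,
and obtain ratios that grow with $k$.

Several of our ingredients have precedents. Opening a point once enough cost has accumulated near it
comes from online facility location~\cite{Mey,Fot08}, where Fotakis~\cite{Fot06} showed that
allowing clusters to merge yields a constant ratio. Our count over scales (Lemma~\ref{lem:scales})
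is a version of the familiar linear size bound for compressed net hierarchies~\cite{HM}. Learning a
loss vector, and then finding a random solution that it approximately dominates, is the approach of
online learning with approximation oracles~\cite{KKL,Gar,HHLL}. Our filtering and randomized
rounding follow Charikar et al.~\cite{CGTS} and Charikar and Li~\cite{CL}, as adapted
in~\cite{HGKP}. Our deterministic budget rule resembles primal-dual caching~\cite{You}. Finally,
Theorem~\ref{thm:four} applies exponential weights~\cite{LW} to experts that switch rarely, as
in~\cite{HW}.

\medskip\noindent\textbf{Outline of the paper.}
Sections~\ref{sec:red}, \ref{sec:anchors} and~\ref{sec:select} describe the three steps and state
their guarantees. These are proved in Appendices~\ref{app:red}--\ref{app:select}.
Appendix~\ref{app:final} proves Theorems~\ref{thm:main} and~\ref{thm:four}, and
Appendix~\ref{app:lb} proves the lower bounds.

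\section{Reduction from \LM to \UM}\label{sec:red}

\textbf{Unit Instances.}
An instance of \UM starts with one revealed point $x_0$. Round $t$ reveals a finitely supported
weight function $\mu_t\ge0$ of total weight at most $1$, together with the points of its support.
Any two revealed points are at distance at most $1$. Before round $t$, the algorithm outputs a set
$Y_t$ of at most $k$ revealed points, and it pays $\ell_t(Y_t)$, where
\[
\ell_t(Y):=\sum_x\mu_t(x)D(Y,x).
\]
The horizon is unknown. The algorithm is an \emph{$(\alpha,\beta)$-approximation} if
$\sum_t\E[\ell_t(Y_t)]\le\alpha\sum_t\ell_t(C)+\beta$ for every set $C$ of $k$ points of the metric
space, revealed or not.

\begin{theorem}\label{thm:red}
Suppose that from each $V_t$ we can deterministically compute a number $O_t$ with
$\OPT_t\le O_t\le\gamma\,\OPT_t$. Suppose also that we have an $(\alpha,\beta)$-approximation for
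\UM on instances of at most $T$ rounds in rescaled copies of $(V,d)$. Then \LM has an algorithm with
competitive ratio $\gamma\alpha$ and regret $\gamma(8\beta+2)(k+1)\Delta$. Apart from computing the
$O_t$, the reduction takes deterministic polynomial time.
\end{theorem}

Moving each optimal center to its nearest point of $V_t$ at most doubles the cost. So exhaustive
search within $V_t$ gives $\gamma=2$, and the deterministic polynomial-time $6$-approximation for
metric $k$-median of Jain and Vazirani~\cite{JV} gives $\gamma=12$.

When discussing \UM, we fix an arbitrary set $C$ of $k$ points and write $\opt:=\sum_t\ell_t(C)$.

\section{Summarizing the Input via Anchors}\label{sec:anchors}

Let $\lambda:=2^{-8}$ and $\theta:=104$. A \emph{scale} is a number $2^i$ with $i\in\mathbb Z$, and
$B(a,r)$ denotes a closed ball.

\medskip\noindent\textbf{Anchors and representatives.}
We maintain a growing set $A$ of revealed points, called anchors. Each anchor is \emph{mobile} or
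\emph{frozen}. Initially $A=\{x_0\}$, and $x_0$ is frozen. A mobile anchor $a$ has a fixed radius
$r_a>0$ and a probability distribution $\nu_a$ on the revealed points of $B_a:=B(a,r_a)$. We keep
the invariant
\begin{equation}\label{eq:sep}
d(a,b)>4r_a\quad\text{for every mobile anchor $a$ and every anchor $b\ne a$.}
\end{equation}
The \emph{representative} $p_a$ of a mobile anchor is a point $p$ in the support of $\nu_a$ that
minimizes $\E_{x'\sim\nu_a}d(p,x')$. For a frozen anchor, $p_a:=a$. Only representatives move;
the anchors stay in place.

Let $a(x)$ be the anchor nearest to $x$, with ties broken by order of creation. We say that $x$ is
\emph{inside} if $x\in B_a$ for some mobile anchor $a$. In that case $a=a(x)$ by~\eqref{eq:sep}.
Otherwise, $x$ is \emph{outside}. In any round, these notions and the representatives refer to the
state at the start of the round.

\medskip\noindent\textbf{Algorithm 1 (on receiving $\mu_t$).}
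\begin{enumerate}
\item \textbf{Recording Step.} For each $x$ in the support of $\mu_t$, record \emph{items} with
\emph{head} $x$ as follows.
\begin{itemize}
\item If $x$ is outside, record one item with weight $\mu_t(x)$ and length $D(A,x)$.
\item If $x$ is inside, then for each $x'$ in the support of $\nu_{a(x)}$, record an item with
\emph{partner} $x'$, weight $\mu_t(x)\nu_{a(x)}(x')$ and length $\min\{D(A,x),d(x,x')\}$.
\end{itemize}
The \emph{cost} of an item is its weight times its length. An item has scale $s$ if its length lies
in $(s/2,s]$.
\item \textbf{Averaging Step.} For each mobile $a$, set
$\nu_a\gets(1-\mu_t(B_a))\,\nu_a+\mu_t|_{B_a}$.
\item \textbf{Opening Step.} Repeat the following while possible. Find a revealed point $z$ and a
scale $s$ such that $D(A,z)>s/4$, and the items of scale $s$ with head in $B(z,4\lambda s)$, over
all rounds so far, have total cost at least $\theta$. Freeze every mobile anchor $a$ with
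$d(a,z)\le4r_a$. Then open $z$ as a mobile anchor with $s_z:=s$, $r_z:=s/16$ and $\nu_z$ equal to
the point mass at $z$.
\end{enumerate}
The opening step preserves~\eqref{eq:sep}. Each repetition adds a new revealed point to $A$, so the
algorithm runs in polynomial time.

\medskip\noindent\textbf{Analysis.}
Let $N$ be the final number of anchors, and let $\Gamma$ be the total cost of all items. The items
pay for moving the input to the representatives.

\begin{lemma}\label{lem:local}
$\sum_t\sum_x\mu_t(x)\,d(x,p_{a(x)})\le6\Gamma$.
\end{lemma}

The next lemma is the core of the paper. Its bounds do not depend on the number of scales.

\begin{lemma}\label{lem:anchors}
$N\le52k+512\,\opt$ and $\Gamma=O(k+\opt)$.
\end{lemma}

\section{Integral Solutions via Distance Budgets}\label{sec:select}

Every anchor $a$ has a budget $u_a>0$. The budget is \emph{reset} to $1$ when $a$ is created, and
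again if $a$ is later frozen. In round $t$, we select a set $S_t\subseteq A$ as follows and output
$Y_t:=\{p_a:a\in S_t\}$.

\medskip\noindent\textbf{Filtering.}
Start with $F=\varnothing$ and scan the anchors by non-decreasing budget. Add $a$ to $F$ if
$D(F,a)>8u_a$, where $D(\varnothing,a)=\infty$. If $|F|\le k$ at the end, return $S_t:=F$.
Otherwise, define
\[
q:=|F|-k,\qquad R_a:=\tfrac12D(F\setminus\{a\},a)\quad\text{for }a\in F.
\]
Distinct $a,b\in F$ satisfy $d(a,b)>8\max\{u_a,u_b\}$, so $R_a>4u_a$. We then apply one of two
rules.

\medskip\noindent\textbf{Deterministic Rule.}
Take any $F'\subseteq F$ of size $k+1$ and let $R:=\min_{a\in F'}R_a$. \emph{Raise} the budgets by
setting $u_a\gets u_a+R/2$ for all $a\in F'$, and filter again.

\medskip\noindent\textbf{Randomized Rule.}
Let $\sigma:=\sum_{a\in F}u_a/R_a$ and $R:=\min_{a\in F}R_a$. If $\sigma<q/2$, \emph{raise} the
budgets by setting $u_a\gets u_a(1+R/R_a)$ for all $a\in F$, and filter again.

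If $\sigma\ge q/2$, repeatedly match the closest two unmatched points of $F$, until at most one is
left. Partition $[0,q)$ into half-open intervals, one of length $\pi_a:=qu_a/(\sigma R_a)$ for each
$a\in F$, so that matched points get adjacent intervals. Draw $\xi$ uniformly from $[0,1)$. Delete
the points whose intervals meet $\xi+\mathbb Z$, and return the rest as $S_t$.

\medskip\noindent\textbf{Lowering the budgets.}
Once $\mu_t$ is revealed, call a point $x$ \emph{near} if it is inside or if
$D(A,x)\le u_{a(x)}/8$. Let $m_a$ be the total weight of the near points with $a(x)=a$. Set
$u_a\gets(1-m_a/2)u_a$ for every anchor $a$, and then run Algorithm~1. Note that $\xi$ affects only
the output, so the anchors and budgets evolve deterministically under both rules.

\medskip\noindent\textbf{Analysis.}
In the next two lemmas, $u_a$ is the budget at the moment when $S_t$ is returned.

\begin{lemma}\label{lem:select}
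Under either rule, the selection takes polynomial time, $|S_t|\le k$, and
$\E[D(S_t,a)]\le16u_a$ for every anchor $a$.
\end{lemma}

\begin{lemma}\label{lem:budget}
Let $U$ be the sum of $\sum_{a\in A}m_au_a$ over all rounds. Then $U\le14N+21\,\opt$ under the
randomized rule, and $U\le4N+8(k+1)\,\opt$ under the deterministic rule.
\end{lemma}

In the deterministic bound, the factor $k+1$ multiplies only $\opt$. This is why the two algorithms
have the same regret.

\section{Closing Remarks}

The optimal regret for \LM is $\Theta(k^2\Delta)$, with or without randomization. The constants in
Theorem~\ref{thm:main} are large, and we have not tried to optimize them. Theorem~\ref{thm:four} has
the right constant, but its algorithm is inefficient and its regret has logarithmic factors. It
remains open whether those factors can be removed, and what the best ratio is in polynomial time.

\appendix
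\section*{Technical Appendices}

\section{Details of the Reduction}\label{app:red}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Nonzero distances are at least $1$, so $O_t\ge\OPT_t\ge|V_t|-k$. Hence $|V_t|/O_t\le k+1$. Define
\[
W_t:=\max_{0\le i\le t}\frac{|V_i|}{O_i},\qquad
\Delta_t:=\diam(V_0\cup\dots\cup V_t),\qquad
Z_t:=W_t\Delta_t\le(k+1)\Delta.
\]
Time $0$ is a \emph{checkpoint}. After a checkpoint $\tau$, the next one is the first time $t$ with
$W_t>2W_\tau$ or $\Delta_t>2\Delta_\tau$. The value $Z_\tau$ more than doubles from one checkpoint
to the next, so its sum over all checkpoints is at most $2(k+1)\Delta$.

After checkpoint $\tau$, start a fresh copy of the \UM algorithm, with any $x_0\in V_0$ and the
metric $d/(2\Delta_\tau)$. Use its outputs up to and including the next checkpoint. In each round
$t$ strictly before that checkpoint, give it the weights $\mu_t(x):=1/(2W_\tau O_t)$ for
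$x\in V_t$. These rounds form a valid unit instance, and in each of them
$\Cost_t(Y)/O_t=4Z_\tau\ell_t(Y)$ for all $Y$. At a checkpoint $t\ge1$, we have
$\Cost_t(Y_t)/O_t\le Z_t$. Summing over all copies and checkpoints,
\[
\sum_t\frac{\E[\Cost_t(Y_t)]}{O_t}
\le\alpha\sum_t\frac{\Cost_t(Y^*)}{O_t}+(4\beta+1)\cdot2(k+1)\Delta.
\]
The theorem follows from $\Cost_t(Y)/O_t\le\rho(Y,V_t)\le\gamma\,\Cost_t(Y)/O_t$.
\end{proof}

\section{Detailed Proofs for the Anchors}\label{app:anchors}

\subsection{A basic fact about scales}

Let $P$ be a nonempty finite set in a metric space. A point $c\in P$ is \emph{crowded} at scale $s$
if some $c'\in P$ has $\lambda s<d(c,c')\le2s$. Otherwise, $c$ is \emph{isolated} at scale $s$, and
its \emph{group} at that scale is $P\cap B(c,\lambda s)=P\cap B(c,2s)$.

\begin{lemma}\label{lem:scales}
\emph{(a)} Over all scales, at most $2|P|-1$ distinct sets occur as groups.

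\emph{(b)} For each scale $s$, let $Q_s\subseteq P$ be a set of points that are crowded at scale $s$
and pairwise more than $\lambda s$ apart. Then $\sum_s|Q_s|\le24|P|$.
\end{lemma}

\begin{proof}
(a) A group at scale $s$ has diameter at most $2\lambda s$, and is at distance more than
$(2-\lambda)s$ from the rest of $P$. Suppose that groups $G,G'$ have points $u\in G\cap G'$,
$v\in G\setminus G'$ and $v'\in G'\setminus G$. Then $G$ gives $d(u,v)<d(u,v')$, and $G'$ gives the
opposite inequality. So the groups form a laminar family of nonempty sets, and such a family has at
most $2|P|-1$ members.

(b) Fix a minimum spanning tree of $P$, and write $|e|$ for the length of a tree edge $e$. For
$c\in Q_s$, let $f_c(v):=\max\{0,\lambda s/2-d(c,v)\}$. For fixed $s$, these functions have disjoint
supports. So every edge $e=uv$ satisfies
\[
\sum_{c\in Q_s}|f_c(u)-f_c(v)|\le\min\{2|e|,\lambda s\}.
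\]
Each $c\in Q_s$ has a point $c'\in P$ with $\lambda s<d(c,c')\le2s$. By minimality of the tree, all
edges on the tree path from $c$ to $c'$ have length at most $2s$. Along this path, $f_c$ goes from
$\lambda s/2$ to $0$. Therefore
\[
|Q_s|\le2\sum_{e:\,|e|\le2s}\min\Big\{\frac{2|e|}{\lambda s},1\Big\}.
\]
Fix $e$ and sum the minimum over the scales $s\ge|e|/2$. The ten scales in $[|e|/2,512|e|)$
contribute at most $10$. The larger scales contribute a geometric series with sum at most $2$. So
each of the $|P|-1$ edges contributes at most $24$ to $\sum_s|Q_s|$.
\end{proof}

\subsection{Properties of the averaging step}

Let $I_a$ be the set of items recorded for inside points $x$ with $a(x)=a$. In sums over items, we
write $w$, $x$ and $x'$ for the weight, head and partner.

\begin{claim}\label{cl:telescope}
For every anchor $a$ and every function $\varphi\ge0$, we have
$\sum_{I_a}w\,(\varphi(x')-\varphi(x))\le\varphi(a)$.
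\end{claim}

\begin{proof}
An averaging step decreases $\E_{\nu_a}\varphi$ by
$\sum_{x\in B_a}\mu_t(x)(\E_{\nu_a}\varphi-\varphi(x))$. This is exactly the contribution of that
round to the sum. The quantity $\E_{\nu_a}\varphi$ starts at $\varphi(a)$ and stays nonnegative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $a=a(x)$. Suppose that $x$ is outside. Then either $p_a=a$, or $d(a,p_a)\le r_a<d(x,a)$. So
$d(x,p_a)$ is at most twice the length of the item of $x$.

Suppose that $x$ is inside, and let $x',x''$ be independent samples from $\nu_a$. By the choice of
$p_a$, we have $\E\,d(p_a,x')\le\E\,d(x'',x')\le2\,\E\,d(x,x')$. Hence
$d(x,p_a)\le3\,\E\,d(x,x')$, and the inside points contribute at most
$3\sum_a\sum_{I_a}w\,d(x,x')$. The triangle inequality gives
\[
d(x,x')\le2\min\{d(x,a),d(x,x')\}+d(x',a)-d(x,a).
\]
By Claim~\ref{cl:telescope} with $\varphi=d(\cdot,a)$, the sum $\sum_{I_a}w\,d(x,x')$ is therefore
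at most twice the cost of $I_a$.
\end{proof}

An item of scale $s$ is \emph{good} if its head, and its partner if it has one, are within distance
$\lambda s$ of $C$. Other items of positive length are \emph{bad}. Write
$\Gamma=\Gamma_{\rm good}+\Gamma_{\rm bad}$ accordingly.

\begin{claim}\label{cl:bad}
$\Gamma_{\rm bad}\le512\,\opt+N$.
\end{claim}

\begin{proof}
Let $\varphi(v):=\min\{1,D(C,v)/\lambda\}$. A bad item of scale $s$ has length at most
$\min\{1,s\}$, which is at most the value of $\varphi$ at its head or at its partner. The sum of
$w\varphi(x)$ over all items is at most $\opt/\lambda$. By Claim~\ref{cl:telescope}, the sum of
$w\varphi(x')$ over all items with partners is at most $\opt/\lambda+N$.
\end{proof}

\subsection{The number of anchors}

\begin{claim}\label{cl:count}
$N\le26\,(k+2\Gamma_{\rm bad}/\theta)$.
\end{claim}

\begin{proof}
An anchor $a\ne x_0$ \emph{owns} the items that were counted when it was opened. They have total
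cost at least $\theta$. No item has two owners, since anchors opened at the same scale $s$ are more
than $s/4>8\lambda s$ apart.

Start with $P:=C$, and choose a \emph{witness} for each anchor $a\ne x_0$. If $a$ owns a good item,
choose one. Otherwise, choose any item that it owns, and add the head and the partner (if any) to
$P$. The second case occurs at most $\Gamma_{\rm bad}/\theta$ times, so
$|P|\le k+2\Gamma_{\rm bad}/\theta$. The head and partner of the witness of $a$ are now within
$\lambda s_a$ of $P$. Choose $c_a\in P$ within $\lambda s_a$ of the head. Then
\begin{equation}\label{eq:ca}
d(a,c_a)\le5\lambda s_a.
\end{equation}
Call $a$ crowded or isolated according to the status of $c_a$ in $P$ at scale $s_a$. In the isolated
case, the group of $a$ is the group of $c_a$ at that scale.

Distinct anchors $a,b$ of the same scale $s$ have $d(c_a,c_b)>s/4-10\lambda s>\lambda s$. So
Lemma~\ref{lem:scales}(b) shows that at most $24|P|$ anchors are crowded. We will show that isolated
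anchors have distinct groups. Lemma~\ref{lem:scales}(a) then gives
$N\le1+24|P|+(2|P|-1)$, as required.

Suppose that $a$ and $b$ are the first and second isolated anchors to be opened with some group $G$.
Let $x$ be the head of the witness of $b$, and let $A^\circ$ be the anchor set when this witness was
recorded. Since $d(c_a,c_b)\le\lambda s_b$, the opening rule and~\eqref{eq:ca} give
$s_b/4<d(a,b)\le5\lambda s_a+6\lambda s_b$. Consequently,
\begin{equation}\label{eq:small}
s_b<s_a/10\qquad\text{and}\qquad d(x,a)\le2\lambda s_b+5\lambda s_a\le6\lambda s_a<r_a.
\end{equation}

\emph{Step 1: the witness has no partner in $B_a$, and its length is $D(A^\circ,x)$.}
This is clear if it has no partner. Otherwise, let $x'$ be the partner and take $c'\in P$ within
$\lambda s_b$ of $x'$. Since $d(x,x')>s_b/2$, we have $d(c',c_b)>s_b/2-2\lambda s_b>\lambda s_b$.
Thus $c'\notin G$, which implies $d(c',c_a)>2s_a$. It follows that $d(x',a)>(2-6\lambda)s_a>r_a$
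and $d(x,x')>(2-12\lambda)s_a>s_b$. So the length of the witness, which is at most $s_b$, is not
$d(x,x')$. In both cases,
\begin{equation}\label{eq:length}
s_b/2<D(A^\circ,x)\le s_b.
\end{equation}

\emph{Step 2: $a$ was already frozen when the witness was recorded.}
By~\eqref{eq:small} and~\eqref{eq:length}, $D(A^\circ,a)\le s_b+6\lambda s_a<s_a/4$. All anchors
created before $a$ are more than $s_a/4$ away from $a$. So $A^\circ$ contains $a$ or a later anchor,
and hence contains $a$. Also, $x\in B_a$ by~\eqref{eq:small}. If $a$ had been mobile, the witness
would have a partner in $B_a$, contrary to Step~1.

\emph{Step 3: the anchor that froze $a$ is too close to $x$.}
Let $z\in A^\circ$ be this anchor. It was opened after $a$ and before $b$, and
$s_z/4<d(a,z)\le4r_a=s_a/4$. Scales are powers of two, so $s_z\le s_a/2$. By~\eqref{eq:ca},
$d(c_z,c_a)\le s_a/4+10\lambda s_a\le2s_a$, so $c_z\in G$. Every point of $P\setminus G$ is then at
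distance more than $(2-\lambda)s_a>2s_z$ from $c_z$.

If $\diam(G)\le\lambda s_z$, then $z$ is isolated with group $G$, contrary to the choice of $b$.
Hence $\lambda s_z<\diam(G)\le2\lambda s_b$, and
\[
D(A^\circ,x)\le d(x,c_b)+d(c_b,c_z)+d(c_z,z)\le2\lambda s_b+5\lambda s_z\le12\lambda s_b.
\]
This contradicts~\eqref{eq:length}.
\end{proof}

\subsection{The cost of the good items}

\begin{claim}\label{cl:good}
$\Gamma_{\rm good}\le24(\theta+1)(k+N)$.
\end{claim}

\begin{proof}
Now let $P$ be the union of $C$ and the final anchor set. For each scale $s$, let $Q_s$ be a maximal
set of points of $P$ that are crowded at scale $s$ and pairwise more than $\lambda s$ apart.

Consider a good item of scale $s$ with head $x$, and take $c\in C$ within $\lambda s$ of $x$. The
length of the item is the distance from $x$ to an anchor or to the partner, and either of these is
within $\lambda s$ of $P$. So some point of $P$ has distance from $c$ in
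$(s/2-2\lambda s,\,s+2\lambda s]$. Thus $c$ is crowded at scale $s$, and by maximality $x$ is within
$2\lambda s$ of some $v\in Q_s$. Put the item in the \emph{bin} $(v,s)$. By
Lemma~\ref{lem:scales}(b), there are at most $24(k+N)$ bins.

It remains to show that each bin has cost at most $\theta+1$. The heads in a bin $(v,s)$ are
pairwise within $4\lambda s$. Suppose that its cost first reaches $\theta$ in round $t$, and let $z$
be one of its heads at that time. When the opening step of round $t$ stops, we must have
$D(A,z)\le s/4$. Any later item in the bin would have length at most $s/4+4\lambda s<s/2$, which is
impossible at scale $s$. Finally, the items of round $t$ have total cost at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchors}]
Since $\theta=104$, Claims~\ref{cl:bad} and~\ref{cl:count} give $N\le26k+(512\,\opt+N)/2$. This is
the bound on $N$. Substituting it into Claims~\ref{cl:bad} and~\ref{cl:good} gives
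$\Gamma=O(k+\opt)$.
\end{proof}

\section{Details about the Selection Algorithms}\label{app:select}

\subsection{Feasibility and connection cost}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
A lowering step at most halves a budget, so all budgets are at least $2^{-t}$ in round $t$. A raise
decreases no budget. It at least doubles the budget of an anchor with $R_a=R$, and this budget was
below $R_a/4\le1/8$. So round $t$ has at most $t|A|$ raises. Each update adds or multiplies by a
simple function of input distances or weights, so bit lengths also remain polynomial.

By the filtering rule, every anchor $b$ has some $a\in F$ with $u_a\le u_b$ and $d(a,b)\le8u_b$.
This proves the lemma when $S_t=F$. For the random deletion, it suffices to show that $|S_t|=k$ and
that $\E[D(S_t,a)]\le8u_a$ for all $a\in F$.

Since $\sigma\ge q/2$, we have $\pi_a\le2u_a/R_a<1/2$. So exactly $q$ points are deleted, $a$ is
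deleted with probability $\pi_a$, and no matched pair is deleted entirely. Let $a'$ be a nearest
neighbor of $a$ in $F$, so that $d(a,a')=2R_a$. At least one of $a,a'$ is matched. Consider the
first matched pair that contains either of them. Its length is at most $2R_a$, because $\{a,a'\}$
was available when it was chosen. Both of its points are within $4R_a$ of $a$, and one survives.
Hence $\E[D(S_t,a)]\le4R_a\pi_a\le8u_a$.
\end{proof}

\subsection{Target budgets}

For the analysis, give each anchor the \emph{target}
\[
u_a^*:=\begin{cases}
0&\text{if $a$ is mobile and }D(C,a)\le2r_a,\\
\min\{1,2D(C,a)\}&\text{otherwise.}
\end{cases}
\]
A target changes only when the corresponding budget is reset. There are at most $2N$ resets,
including those at creation.

\begin{claim}\label{cl:target}
Whenever filtering gives $|F|>k$, at most $k$ anchors $a\in F$ have $u_a^*<R_a$.
\end{claim}

\begin{proof}
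Let $S^*$ consist of one nearest anchor for each $c\in C$. We first check that $D(S^*,a)\le u_a^*$
for every anchor $a$. The bound $D(S^*,a)\le\min\{1,2D(C,a)\}$ follows from the diameter bound and
the triangle inequality. If $a$ is mobile and $d(a,c)\le2r_a$ for some $c\in C$, then $a$ is the
unique anchor nearest to $c$ by~\eqref{eq:sep}, so $a\in S^*$.

The open balls of radius $R_a$ around the points $a\in F$ are disjoint. Each ball with $u_a^*<R_a$
contains a point of $S^*$, and $|S^*|\le k$.
\end{proof}

In a given round, let $o_a$ be the sum of $\mu_t(x)D(C,x)$ over the near points $x$ with $a(x)=a$.
The sum of $o_a$ over all anchors and rounds is at most $\opt$.

\begin{claim}\label{cl:near}
If $u_a^*>u_a/2$ just before the budgets are lowered, then $m_au_a^*\le4o_a$.
\end{claim}

\begin{proof}
Let $x$ be near, with $a(x)=a$. If $x$ is inside, then $a$ is mobile and $u_a^*>0$, so
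$D(C,a)>2r_a\ge2d(x,a)$. Otherwise, $D(C,a)\ge u_a^*/2>u_a/4\ge2d(x,a)$. In both cases,
$D(C,x)\ge D(C,a)/2\ge u_a^*/4$. Now sum over $x$ with weights $\mu_t(x)$.
\end{proof}

\subsection{Bounding the budgets}

\begin{proof}[Proof of Lemma~\ref{lem:budget} for the deterministic rule]
Let $\Psi:=\sum_{a\in A}\max\{0,u_a^*-u_a\}$. A reset makes the corresponding term zero.

Consider a raise. By Claim~\ref{cl:target}, some $a\in F'$ has $u_a^*\ge R_a$, and so
$u_a^*-u_a>3R_a/4\ge R/2$. Hence $\Psi$ falls by at least $R/2$.

Consider the lowering of $u_a$. If $u_a^*\le u_a/2$, the term of $a$ stays zero. Otherwise, it grows
by at most $m_au_a/2\le m_au_a^*\le4o_a$, by Claim~\ref{cl:near}.

Since $\Psi\ge0$, the increments $R/2$ sum to at most $4\,\opt$ over all raises. So raises add at
most $4(k+1)\opt$ to $\sum_au_a$, and resets add at most $2N$. The lowering steps subtract exactly
$U/2$. As budgets are positive, $U/2\le2N+4(k+1)\opt$.
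\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget} for the randomized rule]
With the convention $0\ln0=0$, let
\[
\Phi:=\sum_{a\in A}\Big(u_a^*\ln\frac{u_a^*}{u_a}-u_a^*+u_a\Big).
\]
Every term is nonnegative. Just after a reset, the corresponding term is at most $1$, because
$u_a^*\le1=u_a$. So resets add at most $2N$ to $\Phi$.

Consider a raise. Claim~\ref{cl:target} gives $\sum_{a\in F}u_a^*/R_a\ge q$. Since
$\ln(1+v)\ge v\ln2$ on $[0,1]$, the change in $\Phi$ is
\[
R\sigma-\sum_{a\in F}u_a^*\ln\Big(1+\frac R{R_a}\Big)\le Rq\Big(\frac12-\ln2\Big)<0.
\]

Consider the lowering of $u_a$. Claim~\ref{cl:near} implies that $m_au_a^*\le m_au_a/2+4o_a$ in all
cases. Since $-\ln(1-v/2)\le v\ln2$ on $[0,1]$, the change in $\Phi$ is
\[
-\frac{m_au_a}2-u_a^*\ln\Big(1-\frac{m_a}2\Big)
\le-\frac{1-\ln2}2\,m_au_a+(4\ln2)\,o_a
\le-\frac{m_au_a}7+3o_a.
\]
Adding up all changes gives $0\le2N-U/7+3\,\opt$.
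\end{proof}

\section{Final Bounds}\label{app:final}

\subsection{Optimal regret}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a unit instance. By~\eqref{eq:sep}, distinct anchors $a,b$ satisfy $d(a,p_a)\le d(a,b)/4$,
and hence $d(p_a,p_b)\le\frac32d(a,b)$. So Lemma~\ref{lem:select} gives
\[
\E[D(Y_t,x)]\le d(x,p_{a(x)})+\tfrac32\,\E[D(S_t,a(x))]\le d(x,p_{a(x)})+24u_{a(x)}.
\]
The near points contribute exactly $U$ to $\sum_t\sum_x\mu_t(x)u_{a(x)}$. Any other point $x$ is
outside and has $u_{a(x)}<8D(A,x)$, so these points contribute at most $8\Gamma$. Together with
Lemma~\ref{lem:local}, this gives
\[
\sum_t\E[\ell_t(Y_t)]\le6\Gamma+24(U+8\Gamma).
\]
By Lemmas~\ref{lem:anchors} and~\ref{lem:budget}, the right side is $O(1)\cdot\opt+O(k)$ under the
randomized rule, and $O(k)\cdot\opt+O(k)$ under the deterministic rule. Now apply
Theorem~\ref{thm:red} with $\gamma=12$.
\end{proof}

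\subsection{Optimal competitive ratio}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $\eta:=\eps/16$ and consider a unit instance. After round $t$, draw an independent sample
$(x_t,b_t)$. It equals $(x,1)$ with probability $\mu_t(x)$, and $(x_0,0)$ with the remaining
probability. The sampled loss $\hat\ell_t(Y):=b_tD(Y,x_t)$ has expectation $\ell_t(Y)$, and lies in
$[0,1]$ when $Y$ consists of revealed points.

An \emph{expert} is an array of bits $e_{i,t}$, for $i\in[k]$ and $t\ge1$. Its $i$th center starts
at $x_0$, and moves to $x_t$ after round $t$ if $e_{i,t}=1$. Under the prior, the bits are
independent and $\Pr[e_{i,t}=1]=(t+1)^{-2}$. In round $t$, reweight the prior by $(1-\eta)^{L}$,
where $L$ is the past sampled loss of the expert. Draw an expert from the resulting distribution and
output its centers. This is a finite computation, since only bits from earlier rounds matter.

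Condition on the samples, and let $h_t$ be the expected sampled loss of the algorithm in round $t$.
Since $(1-\eta)^v\le1-\eta v$ on $[0,1]$, round $t$ multiplies the total weight by at most
$e^{-\eta h_t}$. Suppose that an expert has total sampled loss $L$, and that its bits up to the
horizon have prior probability $\Pi$. Then $\Pi(1-\eta)^L\le e^{-\eta\sum_th_t}$. Using
$-\ln(1-\eta)\le\eta+\eta^2$, we get
\begin{equation}\label{eq:hedge}
\sum_th_t\le(1+\eta)L+\eta^{-1}\ln(1/\Pi).
\end{equation}

Let $C=\{c_1,\dots,c_k\}$. Consider the expert that moves its $i$th center from $y$ to $x_t$ exactly
when $(1+\eta)d(x_t,c_i)<d(y,c_i)$. Nonzero distances differ by a factor of at most $\Delta$, so it
makes at most $J:=k(1+\log_{1+\eta}\Delta)$ moves. If it makes no move after round $t$, then its
$i$th center is within $(2+\eta)d(x_t,c_i)$ of $x_t$ for every $i$. Therefore
$L\le(2+\eta)\sum_t\hat\ell_t(C)+J$. Also, $\Pi\ge2^{-k}(T+1)^{-2J}$, because
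$\prod_{t\ge1}(1-(t+1)^{-2})=1/2$.

Substitute these bounds into~\eqref{eq:hedge} and take expectations. As $Y_t$ is independent of the
sample of round $t$, we obtain an $(\alpha,\beta)$-approximation with
\[
\alpha=(1+\eta)(2+\eta)\le2+\eps/4,\qquad\beta=O\big(\eps^{-2}k\log(2\Delta)\log(2T)\big).
\]
Theorem~\ref{thm:red} with $\gamma=2$ gives ratio $4+\eps/2$ and regret $H\ln(2T)$, where
$H=\Theta(\eps^{-2}k^2\Delta\log(2\Delta))$. Finally, $\ln v\le v$ implies
$H\ln(2T)\le\eps T/2+H\ln(4H/\eps)$, and $T\le\sum_t\rho(Y^*,V_t)$.
\end{proof}

If the algorithm were also told $\OPT_t$ after each round, we could take $\gamma=1$, and the ratio
would become $2+\eps$.

\section{Lower Bounds}\label{app:lb}

Our first lower bound is the $\Omega(k\Delta)$ construction of~\cite{HGKP}, with the clusters made
as small as the model allows.

\begin{theorem}\label{thm:lb-regret}
For all $k\ge1$, $T\ge k$ and $\Delta\ge1$, there is an input on which every algorithm has total
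loss at least $k(k+1)\Delta$, while $\sum_t\rho(Y^*,V_t)\le k^2+T$. In particular, an algorithm with
competitive ratio $\alpha$ has regret at least $k(k+1)\Delta/2$ when $T=k$ and $\Delta\ge2\alpha$.
\end{theorem}

\begin{proof}
Let $V_0,\dots,V_k$ be disjoint clusters of $k+1$ points each. Distances are $1$ within a cluster
and $\Delta$ between clusters. For $1\le t\le k$, we have $\OPT_t=1$, and the algorithm has no point
of $V_t$ available. So it loses $(k+1)\Delta$ in each of these rounds. A set $Y$ with one point in
each of $V_1,\dots,V_k$ loses $k$ in each of them. In every later round, present $Y$ together with
one more point of $V_1$. On this instance, $Y$ loses $1$.
\end{proof}

Our second lower bound combines two factors of $2$. The benchmark can use a center that the
algorithm has not seen, as in~\cite{HGKP}. In addition, unseen points hide from the algorithm which
instances have a small value of $\OPT_t$.

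\begin{theorem}\label{thm:lb-ratio}
Let $k\ge2$ and $q:=\lceil\sqrt k\rceil$. If a randomized algorithm for \LM has competitive ratio
$\alpha$ and regret $o(T)f(k,n,\Delta)$ for some function $f$, then
\[
\alpha\ge\frac{4q(k-1)}{(q+1)(k+q)}=4-O(1/\sqrt k).
\]
\end{theorem}

\begin{proof}
Let $M:=k+q$, $m\ge2k$ and $\Delta\ge4$. Take $M$ clusters, each with $m$ \emph{ordinary} points at
pairwise distance $2$. Mark $k-1$ clusters uniformly at random. Add to each marked cluster a
\emph{hidden} point at distance $1$ from its ordinary points. Points of different clusters are at
distance $\Delta$. Finally, add a \emph{hub} at distance $\Delta/2$ from all other points. This is a
metric of aspect ratio $\Delta$.

Let $V_0$ be the set of all ordinary points. For $t\ge1$, let $V_t$ be the ordinary points of a
cluster chosen independently and uniformly at random. Nothing that the algorithm sees depends on the
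marking.

The set $Y_t$ meets at most $k$ clusters, so it misses the cluster of $V_t$ with probability at
least $q/M$. In that case $\Cost_t(Y_t)=m\Delta$. Independently of this event, the cluster is marked
with probability $(k-1)/M$, and then $\OPT_t\le m$. So the expected loss of the algorithm in each
round is at least $q(k-1)\Delta/M^2$.

Compare with the fixed solution consisting of the hub and the $k-1$ hidden points. On a marked
cluster, it loses at most $m/(m-k)\le2$. On each of the $q+1$ unmarked clusters, we have
$\OPT_t\ge2(m-k)$, so it loses at most $m\Delta/(4(m-k))$. Average the guarantee of the algorithm
over the random input, divide by $T$, and let $T\to\infty$. This gives
\[
\frac{q(k-1)\Delta}{M^2}\le\alpha\Big(2+\frac{q+1}M\cdot\frac{m\Delta}{4(m-k)}\Big).
\]
Dividing by $\Delta$ and letting $\Delta,m\to\infty$ proves the theorem.
\end{proof}

\end{document}
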